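\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\bbb}{\mathtt{b}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\uuu}{\mathtt{u}}

\title[A short proof of the Morris--Sert principle]{A short proof of the Morris--Sert variational principle for self-affine sets}
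\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Morris and Sert asserts that the affinity dimension of a completely reducible affine iterated function system is approximated by the Lyapunov dimensions of self-affine measures on subsystems with good algebraic, domination and separation properties. Their proof combines ergodic theory with the theory of Schottky semigroups in reductive groups. We give a short proof which uses neither theory, and which shows that complete reducibility is unnecessary. The subsystem is obtained in one step, by appending a fixed finite set of suffixes to words selected by the pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction and principal results}

By an \emph{affine iterated function system}, or affine IFS, we mean a finite family $(T_i)_{i\in\I}$ of at least two maps $T_ix=A_ix+v_i$, with $A_i\in\GL_d(\R)$ and $v_i\in\R^d$, which are contractions for some common norm on $\R^d$. Hutchinson \cite{Hu} associated to such a family its \emph{attractor}, the unique nonempty compact set $Z=\bigcup_iT_iZ$, and for each probability vector $(p_i)_{i\in\I}$ a \emph{self-affine measure}, the unique Borel probability measure $m=\sum_ip_i(T_i)_*m$. The \emph{strong open set condition} asks for an open set $U$ which meets $Z$ and whose images $T_iU$ are disjoint subsets of $U$. After intersecting with a large ball for the contracted norm, we may take $U$ to be bounded. The \emph{strong separation condition} asks for a nonempty compact set $X$ whose images $T_iX$ are disjoint subsets of $X$.

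Let $\I^*=\bigcup_{n\geq1}\I^n$ be the semigroup of words over $\I$. For $\iii=i_1\cdots i_n$ we put $|\iii|=n$, $T_\iii=T_{i_1}\cdots T_{i_n}$ and $A_\iii=A_{i_1}\cdots A_{i_n}$. We write $\sigma_1\geq\sigma_2\geq\cdots$ for singular values and $\|\cdot\|$ for Euclidean norms and their operator norms, so that $\|\wedge^kA\|=\sigma_1(A)\cdots\sigma_k(A)$. Falconer's singular value function \cite{Fa} is
\[\varphi^s(A):=\begin{cases}\|\wedge^kA\|^{k+1-s}\,\|\wedge^{k+1}A\|^{s-k}&\text{if }0\leq s<d\text{ and }k=\lfloor s\rfloor,\\ \|\wedge^dA\|^{s/d}&\text{if }s\geq d.\end{cases}\]
The \emph{affinity dimension} $\dimaff(T_i)_{i\in\I}$ and the \emph{Lyapunov dimension} of $m$ are the respective zeros of the continuous, strictly decreasing functions
\[P(s):=\lim_{n\to\infty}\frac1n\log\sum_{\iii\in\I^n}\varphi^s(A_\iii)\]
and
\begin{equation}\label{eq:lyap}
s\mapsto-\sum_{i\in\I}p_i\log p_i+\lim_{n\to\infty}\frac1n\sum_{\iii\in\I^n}p_{i_1}\cdots p_{i_n}\log\varphi^s(A_\iii).
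\end{equation}
Since $P(0)=\log\#\I$, the affinity dimension is positive.

Under suitable separation and algebraic hypotheses, a self-affine measure has Hausdorff dimension equal to its Lyapunov dimension. This was shown by B\'ar\'any, Hochman and Rapaport \cite{BHR} for $d=2$, by Rapaport \cite{Ra} for $d=3$, and in a recent preprint of Li, Pan and Zhang \cite{LPZ} for Zariski-dense systems in every dimension. To deduce that $Z$ has Hausdorff dimension $\dimaff(T_i)_{i\in\I}$, one needs subsystems $(T_\jjj)_{\jjj\in\J}$, with $\J\subseteq\I^n$, which retain those hypotheses and carry self-affine measures of nearly maximal Lyapunov dimension. Morris and Shmerkin \cite{MSh} found such subsystems in the plane, and Morris and Sert \cite{MS} in general.

The latter result uses the following terms. A tuple of invertible linear maps is \emph{irreducible} if it preserves no nonzero proper subspace, \emph{strongly irreducible} if it preserves no finite union of such subspaces, and \emph{completely reducible} if it is a direct sum of irreducible tuples. A linear map is \emph{proximal} if it has just one eigenvalue of maximal modulus, counted with multiplicity, and a tuple is proximal if some product of its members is. We call $(A_i)_{i\in\I}$ \emph{$k$-proximal} or \emph{$k$-strongly irreducible} when $(\wedge^kA_i)_{i\in\I}$ has the property in question, and \emph{$k$-dominated} when $\max_{\iii\in\I^n}\sigma_{k+1}(A_\iii)/\sigma_k(A_\iii)$ decays exponentially in $n$. Throughout the article $G$ is the Zariski closure in $\GL_d(\R)$ of $\{A_\iii\colon\iii\in\I^*\}$, and $G_c$ is its identity component in the Zariski topology.

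\begin{theorem}[Morris--Sert {\cite[Theorem 1.4]{MS}}]\label{th:ms}
Suppose that $(T_i)_{i\in\I}$ is an affine IFS on $\R^d$, that $(A_i)_{i\in\I}$ is completely reducible, and that $0<\dimaff(T_i)_{i\in\I}<d$. Given $\delta>0$, one can find $n\geq1$ and a nonempty set $\J\subseteq\I^n$ such that:
\begin{enumerate}[(i)]
\item\label{it:dim} The measure $m=\frac1{\#\J}\sum_{\jjj\in\J}(T_\jjj)_*m$ has Lyapunov dimension no less than $\dimaff(T_i)_{i\in\I}-\delta$.
\item\label{it:zar} The semigroup generated by $(A_\jjj)_{\jjj\in\J}$ has Zariski closure $G_c$.
\item\label{it:dom} If $1\leq k<d$ and $(A_i)_{i\in\I}$ is $k$-proximal and $k$-strongly irreducible, then $(A_\jjj)_{\jjj\in\J}$ is $k$-dominated and $k$-strongly irreducible.
\item\label{it:sep} The strong open set condition for $(T_i)_{i\in\I}$ implies the strong separation condition for $(T_\jjj)_{\jjj\in\J}$.
\end{enumerate}
\end{theorem}

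Our purpose is to give an elementary proof of this theorem. The argument yields somewhat more:

\begin{theorem}\label{th:main}
The conclusion of Theorem \ref{th:ms} holds for every affine IFS on $\R^d$, with no assumption of complete reducibility and no restriction on the affinity dimension.
\end{theorem}

The proof in \cite{MS}, which is the only earlier proof of the full statement known to us, starts from the typical words of an equilibrium state. It modifies them in seven stages, using the structure theory of reductive groups, the Abels--Margulis--Soifer theorem, Benoist's estimates for Schottky semigroups and density results of Tits. The construction is then run a second time, and the theorems of Goldsheid--Margulis and Guivarc'h--Raugi give \eqref{it:dom}. Related subsystems have since been built by Jiao, Li, Pan and Xu \cite{JLPX} for Anosov representations and the Rauzy gasket, and by B\'ar\'any, K\"aenm\"aki and Kolossv\'ary \cite[\S5]{BKK} for strongly pinching systems which are strongly irreducible in every exterior power.

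We use none of these results. Beyond linear algebra we need only Fekete's subadditivity lemma and the textbook facts listed in \S\ref{ss:groups}. Our subsystem has the form
\[\J=\{\iii\bbb\ttt\colon\iii\in\K,\ \bbb\in\BB\},\]
and each factor has its own task. The set $\K$ consists of long words whose normalised matrices nearly coincide, and it supplies the dimension. The fixed set $\BB$ supplies Zariski density, whichever words stand on either side of it. The single word $\ttt$ brings all the normalised matrices close to limits of minimal rank whose products lose no further rank. One cone estimate then gives both \eqref{it:dim} and the domination in \eqref{it:dom}. That estimate works for any rank, which is why no passage to proximal representations is needed.

Several ingredients are borrowed. The minimal-rank argument is adapted from Benoist's proof \cite{Be} of the simultaneous proximality lemma of Abels, Margulis and Soifer \cite{AMS}; Benoist credits Prasad with the idea of taking limits among endomorphisms. Lemma \ref{le:connect} is a standard part of such arguments. The selection of many words with a common invariant cone appears in the work of Feng and Shmerkin \cite{FS} and in \cite{MSh,MS}, and the suffix which gives \eqref{it:sep} comes from \cite{MSh}. Lemma \ref{le:neat} is the classical construction of neat subgroups (see \cite[\S17]{Bo69} and \cite[Chapter VI]{Rag}), and it plays the role which a lemma of Tits plays in \cite{MS}. The reduction of the pressure to irreducible blocks in Proposition \ref{pr:blocks} is of a familiar kind, as in \cite{FK,BM}. Finally, Zariski density is secured by attaching fixed words in \cite{MS} and \cite[\S3]{JLPX} as well, there by means of powers of generators. Lemma \ref{le:dense} uses quotients of words of equal length instead. We include proofs of all these ingredients.

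In \S\ref{se:prelim} we prove the cone estimate and pass to a convenient semigroup of words. We construct $\J$ in \S\ref{se:core} and deduce Theorem \ref{th:main} in \S\ref{se:proof}.

\section{Preliminaries}\label{se:prelim}

\subsection{Linear algebra}
The following is the only estimate for long products that we shall need.

\begin{lemma}\label{le:cone}
Let $Y$ be a nonempty finite set of nonzero endomorphisms of a Euclidean space $V$, with $\rk yy'=\rk y'$ for all $y,y'\in Y$. Then there are $c,\eta>0$ such that
\[\|g_1\cdots g_\ell\|\geq c^\ell\]
whenever $g_1,\ldots,g_\ell\in\GL(V)$ all lie within distance $\eta$ of $Y$. If $\dim V\geq2$ and all elements of $Y$ have rank one, we may also arrange that $\sigma_2(g_1\cdots g_\ell)\leq2^{-\ell}\sigma_1(g_1\cdots g_\ell)$.
\end{lemma}

\begin{proof}
Each $y\in Y$ is injective on the image of each $y'\in Y$, so there is $c>0$ with $\|yy'v\|\geq4c\|y'v\|$ for all $y,y'\in Y$ and $v\in V$. The cone
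\[C:=\{v\in V\colon\|yv\|\geq2c\|v\|\text{ for all }y\in Y\}\]
contains the image of each $y'$, and hence a unit vector. Choose $\eta\in(0,c]$ with $\eta\|y\|\leq2c^2$ for all $y\in Y$. Let $v\in C$ be a unit vector, suppose that $\|g-y'\|\leq\eta$ with $y'\in Y$, and put $a:=\|y'v\|\geq2c$. Then $c\leq a-\eta\leq\|gv\|\leq a+\eta\leq3a/2$, and for every $y\in Y$
\[\|ygv\|\geq4ca-2c^2\geq3ca\geq2c\|gv\|.\]
Thus $gC\subseteq C$ and $\|gv\|\geq c\|v\|$ on $C$. Iteration gives the first claim.

In the rank one case $\wedge^2y=0$ for all $y\in Y$, so after decreasing $\eta$ we have $\|\wedge^2g_j\|\leq c^2/2$ for each $j$. The product $g=g_1\cdots g_\ell$ then satisfies $\sigma_2(g)/\sigma_1(g)=\|\wedge^2g\|/\|g\|^2\leq2^{-\ell}$.
\end{proof}

\subsection{Linear algebraic groups}\label{ss:groups}
We use three basic facts about the Zariski topology on $\GL_d(\R)$, for which see \cite[Chapter 6]{BQ} and \cite[Chapter I]{Bo91}.
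\begin{itemize}
\item[(Z1)] The closure of a nonempty subsemigroup is a group.
\item[(Z2)] The identity component $H_c$ of a closed subgroup $H$ is a closed normal subgroup of finite index. It lies in every closed finite-index subgroup of $H$, and it is not a finite union of proper closed subsets.
\item[(Z3)] A proper closed subgroup of a connected closed group has strictly smaller dimension.
\end{itemize}
We also use two facts about commutative rings \cite[Exercises 7.6 and 5.2]{AM}.
\begin{itemize}
\item[(R1)] A nonzero finitely generated ring has a homomorphism onto a finite field.
\item[(R2)] A homomorphism from a ring to an algebraically closed field extends to any integral extension of the ring.
\end{itemize}

\begin{lemma}\label{le:neat}
The group generated by $(A_i)_{i\in\I}$ has a normal subgroup $\Lambda$ of finite index with the following property: if $g\in\Lambda$, and if a Zariski-closed subgroup $H$ of $\GL_d(\R)$ contains $g^p$ for some $p\geq1$, then $g\in H$.
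\end{lemma}

\begin{proof}
Let $R$ be the ring generated by the entries of the matrices $A_i^{\pm1}$. By (R1), $R$ maps to a finite field $F_1$, of characteristic $p_1$ say. By (R1) applied to $R[1/p_1]$, it also maps to a finite field $F_2$ of a different characteristic. Let $\Lambda$ consist of the elements of the group which reduce to the identity in both $\GL_d(F_1)$ and $\GL_d(F_2)$.

Fix $g\in\Lambda$, and let $E\leq\mathbb C^\times$ be the group generated by its eigenvalues. The ring $R[E]$ is integral over $R$, so by (R2) each map $R\to F_j$ extends to a map $R[E]\to\overline{F_j}$. The characteristic polynomial of $g$ reduces to $(X-1)^d$, so this extension sends all of $E$ to $1$. If some $\zeta\in E$ had prime order $\ell$, then $1+\zeta+\cdots+\zeta^{\ell-1}=0$ would give $\ell=0$ in both fields, which is impossible. Hence $E$ is torsion-free.

Now let $f$ be a polynomial vanishing on $H$. By the Jordan normal form, $f(g^n)=\sum_\lambda Q_\lambda(n)\lambda^n$ for all $n\geq0$, where the $Q_\lambda$ are polynomials and $\lambda$ runs over a finite subset of $E$. Since $g^p\in H$, we have $\sum_\lambda Q_\lambda(pn)(\lambda^p)^n=0$ for all $n\geq0$. The numbers $\lambda^p$ are distinct because $E$ is torsion-free, so the sequences $n\mapsto n^j(\lambda^p)^n$ are linearly independent. Every $Q_\lambda$ therefore vanishes, and $f(g)=0$.
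\end{proof}

We fix such a group $\Lambda$ from now on, and work with the semigroup of words
\[\W:=\{\iii\in\I^*\colon A_\iii\in\Lambda\},\qquad\W_n:=\W\cap\I^n.\]
As $\Lambda$ is normal and of finite index, every word has a power in $\W$. Moreover the condition $\iii\uuu\in\W$ depends on $\iii$ only through the coset of $A_\iii$. Hence there is a finite set $\UU\subset\I^*$ such that
\begin{equation}\label{eq:complete}
\text{for every }\iii\in\I^*\text{ there is }\uuu\in\UU\text{ with }\iii\uuu\in\W.
\end{equation}

\begin{lemma}\label{le:connected}
Every nonempty subsemigroup of $\Lambda$ has Zariski-connected Zariski closure. The Zariski closure of $\{A_\iii\colon\iii\in\W\}$ is $G_c$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of the subsemigroup. Each element of the subsemigroup has a power in $H_c$, so lies in $H_c$ by Lemma \ref{le:neat}. Thus $H=H_c$. For the semigroup $\{A_\iii\colon\iii\in\W\}$, \eqref{eq:complete} gives $G=\bigcup_{\uuu\in\UU}HA_\uuu^{-1}$. So $H$ is connected and of finite index in $G$, and it equals $G_c$ by (Z2).
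\end{proof}

\section{Approximation by subsystems with a common suffix}\label{se:core}

\subsection{The core technical result}
In this section $\rho_k\colon G_c\to\GL(V_k)$, for $k=1,\ldots,r$, are irreducible representations on nonzero Euclidean spaces. We assume that they are \emph{polynomial}, meaning that the entries of $\rho_k(g)$ are polynomials in those of $g$. For $\iii\in\W$ we abbreviate $\rho_k(A_\iii)$ to $\rho_k(\iii)$. We regard $\J^\ell$ as the set of concatenations of $\ell$ words from $\J$.

\begin{theorem}\label{th:core}
Let $\theta_1,\ldots,\theta_r\geq0$, put $\psi(\iii):=\prod_k\|\rho_k(\iii)\|^{\theta_k}$, and suppose that
\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}\frac1n\log\sum_{\iii\in\W_n}\psi(\iii)>0.
\end{equation}
Then for every $\iii_0\in\I^*$ there is a nonempty set $\J\subset\W$ of words of equal length such that:
\begin{enumerate}[(i)]
\item\label{it:c-dim} $\psi(\jjj)\geq(\#\J)^{-\ell}$ for all $\ell\geq1$ and $\jjj\in\J^\ell$.
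\item\label{it:c-zar} The semigroup generated by $(A_\jjj)_{\jjj\in\J}$ has Zariski closure $G_c$.
\item\label{it:c-dom} If $\dim V_k\geq2$ and $\rho_k(\iii)$ is proximal for some $\iii\in\W$, then $(\rho_k(\jjj))_{\jjj\in\J}$ is $1$-dominated.
\item\label{it:c-suffix} Every word of $\J$ ends in $\iii_0$.
\end{enumerate}
\end{theorem}

\subsection{Two further lemmas}
The first lemma provides the set $\BB$.

\begin{lemma}\label{le:dense}
There is $q\geq1$ such that $\BB:=\W_q$ is nonempty and, for all $\iii,\ttt\in\W$, the semigroup generated by $\{A_{\iii\bbb\ttt}\colon\bbb\in\BB\}$ has Zariski closure $G_c$.
\end{lemma}

\begin{proof}
Whenever $\W_n$ is nonempty, let $N_n$ be the Zariski closure of the group generated by $\{A_\kkk^{-1}A_{\kkk'}\colon\kkk,\kkk'\in\W_n\}$. It is connected by Lemma \ref{le:connected}. Choose $q$ to maximise $\dim N_q$. For $\kkk\in\W_n$ and $\bbb,\bbb'\in\W_q$ we have
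\[A_{\kkk\bbb}^{-1}A_{\kkk\bbb'}=A_\bbb^{-1}A_{\bbb'},\qquad A_{\bbb\kkk}^{-1}A_{\bbb'\kkk}=A_\kkk^{-1}(A_\bbb^{-1}A_{\bbb'})A_\kkk.\]
So $N_{n+q}$ contains both $N_q$ and $A_\kkk^{-1}N_qA_\kkk$, and by (Z3) and maximality it equals both. The first identity, with the roles of $n$ and $q$ exchanged, shows that it also contains $N_n$. Hence
\begin{equation}\label{eq:normal}
N_n\subseteq N_q=A_\kkk^{-1}N_qA_\kkk\qquad\text{whenever }\kkk\in\W_n.
\end{equation}

Let $H\subseteq G_c$ be the Zariski closure in the statement. It is a group by (Z1), so it contains $A_{\iii\bbb\ttt}^{-1}A_{\iii\bbb'\ttt}=A_\ttt^{-1}(A_\bbb^{-1}A_{\bbb'})A_\ttt$ for all $\bbb,\bbb'\in\BB$. By \eqref{eq:normal} it therefore contains every $N_n$. Fix one word $\jjj=\iii\bbb\ttt$, and let $\kkk\in\W$ be arbitrary. The words $\jjj^{|\kkk|}$ and $\kkk^{|\jjj|}$ lie in $\W$ and have the same length, so $A_\jjj^{-|\kkk|}A_\kkk^{|\jjj|}\in H$. As $A_\jjj\in H$ we obtain $A_\kkk^{|\jjj|}\in H$, and then $A_\kkk\in H$ by Lemma \ref{le:neat}. Lemma \ref{le:connected} now gives $H=G_c$.
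\end{proof}

Write $\rho(\iii):=(\rho_k(\iii))_{k=1}^r$. Let $S$ be the closure, in the ordinary topology of $\prod_k\End(V_k)$, of the set
\[\{(t_1\rho_1(\iii),\ldots,t_r\rho_r(\iii))\colon\iii\in\W,\ t_1,\ldots,t_r>0\}.\]
This is a semigroup under coordinatewise multiplication. Call $x=(x_k)_{k=1}^r\in S$ \emph{full} if every $x_k$ is nonzero. Multiplication by any $\rho(\iii)$ preserves fullness. The points
\[\widehat\rho(\iii):=\bigl(\rho_k(\iii)/\|\rho_k(\iii)\|\bigr)_{k=1}^r\in S\]
lie in the compact product $\Omega$ of the unit spheres of the spaces $\End(V_k)$, so all their limits are full.

\begin{lemma}\label{le:connect}
Given finitely many pairs $(x,x')$ of full elements of $S$, there is a word $\aaa\in\W$ such that $x\rho(\aaa)x'$ is full for every one of these pairs.
\end{lemma}

\begin{proof}
For each pair and each $k$, the set $\{g\in G_c\colon x_k\rho_k(g)x_k'=0\}$ is Zariski closed. It is a proper subset of $G_c$, because by irreducibility the translates of the image of $x_k'$ span $V_k$, while $x_k\neq0$. By (Z2) the union of these sets is a proper closed subset of $G_c$, so by Lemma \ref{le:connected} it omits some $A_\aaa$ with $\aaa\in\W$.
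\end{proof}

\subsection{Proof of Theorem \ref{th:core}}
Replacing $\iii_0$ by a power, we assume that $\iii_0\in\W$. Let $\BB$ be given by Lemma \ref{le:dense}.

\medskip
\textbullet\ \textit{First step: choosing the long words.}
For each $n$ with $\W_n\neq\emptyset$, partition $\Omega$ into $O(n^D)$ cells of diameter at most $1/n$, where $D=\sum_k(\dim V_k)^2$. Sort the words $\iii\in\W_n$ according to the cell containing $\widehat\rho(\iii)$, and take the class on which the sum of $\psi$ is largest. List its words as $\iii_1,\iii_2,\ldots$ in non-increasing order of $\psi$, choose $N$ to maximise $N\psi(\iii_N)$, and put
\[\K_n:=\{\iii_1,\ldots,\iii_N\},\qquad M_n:=N\psi(\iii_N)=\#\K_n\cdot\min_{\iii\in\K_n}\psi(\iii).\]
We have $\psi(\iii_j)\leq M_n/j$ for every $j$, and the list has at most $(\#\I)^n$ terms. Summing the harmonic series gives
\[\sum_{\iii\in\W_n}\psi(\iii)\leq O(n^D)\,(1+n\log\#\I)\,M_n.\]
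By \eqref{eq:growth} and compactness, there is a sequence of integers $n$ along which $M_n\to\infty$ and the sets $\widehat\rho(\K_n)$ converge to a single point $x\in S\cap\Omega$. This point is full. From now on $n$ belongs to this sequence.

\medskip
\textbullet\ \textit{Second step: minimising the rank.}
Among the full elements of $S$ choose $z$ with $\sum_k\rk z_k$ minimal. Multiplication cannot increase rank, so:
\begin{itemize}
\item[($*$)] If a product of elements of $S$ is full and has $z$ as a factor, then for every $k$ its $k$th coordinate has the same rank as $z_k$.
\end{itemize}
If $\rho_k(\iii)$ is proximal for some $\iii\in\W$, then $\rk z_k=1$. Indeed, a subsequential limit $w$ of $\widehat\rho(\iii^p)$ as $p\to\infty$ is full and has $\rk w_k=1$. By Lemma \ref{le:connect} some product $z\rho(\kkk)w$ is full, and we apply ($*$) to it.

By Lemma \ref{le:connect}, choose $\aaa\in\W$ such that $u^\bbb:=x\rho(\bbb)\rho(\aaa)z$ is full for all $\bbb\in\BB$. By the same lemma, choose $\aaa'\in\W$ such that $u^\bbb\rho(\aaa')\rho(\iii_0)u^{\bbb'}$ is full for all $\bbb,\bbb'\in\BB$. Put
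\[y^\bbb:=u^\bbb\rho(\aaa'\iii_0)=x\,\rho(\bbb\aaa)\,z\,\rho(\aaa'\iii_0).\]
All the elements $y^\bbb$ and $y^\bbb y^{\bbb'}$ are full, so ($*$) gives
\[\rk y_k^\bbb y_k^{\bbb'}=\rk z_k=\rk y_k^{\bbb'}.\]
Thus Lemma \ref{le:cone} applies to each of the sets $Y_k:=\{y_k^\bbb\colon\bbb\in\BB\}$. Let $c$ and $\eta$ be the least of the respective constants which it provides.

\medskip
\textbullet\ \textit{Third step: choosing the suffix.}
By the definition of $S$, we can approximate $z$ as closely as we wish by a point $(t_k\rho_k(\hhh))_{k=1}^r$ with $\hhh\in\W$ and all $t_k>0$. Do this so closely that the word $\ttt:=\aaa\hhh\aaa'\iii_0$ satisfies
\[\|t_kx_k\rho_k(\bbb\ttt)-y_k^\bbb\|<\eta\qquad\text{for all }k\text{ and all }\bbb\in\BB.\]
The word $\ttt$ and the number $\kappa:=\prod_k(c/t_k)^{\theta_k}>0$ do not depend on $n$. By the first step we may therefore fix $n$ so large that $\kappa M_n\geq1$ and
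\begin{equation}\label{eq:close}
\left\|\frac{t_k}{\|\rho_k(\iii)\|}\,\rho_k(\iii\bbb\ttt)-y_k^\bbb\right\|<\eta\qquad\text{for all }k,\ \iii\in\K_n\text{ and }\bbb\in\BB.
\end{equation}
Define
\[\J:=\{\iii\bbb\ttt\colon\iii\in\K_n,\ \bbb\in\BB\}\subseteq\W_{n+q+|\ttt|}.\]

\medskip
\textbullet\ \textit{Last step: checking the four properties.}
Property \eqref{it:c-suffix} holds by construction, and \eqref{it:c-zar} holds by Lemma \ref{le:dense}. Let $\jjj=(\kkk_1\bbb_1\ttt)\cdots(\kkk_\ell\bbb_\ell\ttt)\in\J^\ell$, with $\kkk_j\in\K_n$ and $\bbb_j\in\BB$. By \eqref{eq:close} and Lemma \ref{le:cone},
\[\|\rho_k(\jjj)\|\geq(c/t_k)^\ell\prod_{j=1}^\ell\|\rho_k(\kkk_j)\|\]
for every $k$. Raising this to the power $\theta_k$ and multiplying over $k$, we obtain
\[\psi(\jjj)\geq\kappa^\ell\prod_{j=1}^\ell\psi(\kkk_j)\geq\left(\frac{\kappa M_n}{\#\K_n}\right)^\ell\geq(\#\J)^{-\ell},\]
which is \eqref{it:c-dim}. Finally, for $k$ as in \eqref{it:c-dom} the elements of $Y_k$ have rank $\rk z_k=1$. The ratio $\sigma_2/\sigma_1$ is unchanged by scaling, so \eqref{eq:close} and the second part of Lemma \ref{le:cone} give $\sigma_2(\rho_k(\jjj))/\sigma_1(\rho_k(\jjj))\leq2^{-\ell}$. \qed

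\section{Proof of Theorem \ref{th:main}}\label{se:proof}

\subsection{Preparation}
It remains to choose representations which carry the pressure. Given $s\geq0$, let $\theta_1,\ldots,\theta_d\geq0$ be the exponents for which $\varphi^s(g)=\prod_{k=1}^d\|\wedge^kg\|^{\theta_k}$.

\begin{proposition}\label{pr:blocks}
For every $s\geq0$ there are irreducible polynomial representations $\rho_1,\ldots,\rho_d$ of $G_c$ on nonzero Euclidean spaces such that:
\begin{enumerate}[(i)]
\item\label{it:b-norm} $\|\rho_k(g)\|\leq\|\wedge^kg\|$ for all $k$ and all $g\in G_c$.
\item\label{it:b-irr} $\rho_k=\wedge^k$ whenever $G_c$ acts irreducibly on $\wedge^k\R^d$.
\item\label{it:b-growth} The function $\psi(\iii):=\prod_k\|\rho_k(\iii)\|^{\theta_k}$ satisfies
\[\limsup_{n\to\infty}\frac1n\log\sum_{\iii\in\W_n}\psi(\iii)\geq P(s).\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each $k$ take an orthonormal basis of $\wedge^k\R^d$ adapted to a maximal chain of $G$-invariant subspaces. For $g\in G$ the matrix $\wedge^kg$ is then block upper triangular. Its block diagonal part $\tau_k(g)$ defines a direct sum of irreducible polynomial representations of $G$, and $\|\tau_k(g)\|\leq\|\wedge^kg\|$. Put $\Psi(g):=\prod_k\|\tau_k(g)\|^{\theta_k}$.

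Let $\Delta_{k,\varepsilon}$ act on the $j$th block as the scalar $\varepsilon^j$. Then $\Delta_{k,\varepsilon}^{-1}(\wedge^kg)\Delta_{k,\varepsilon}\to\tau_k(g)$ as $\varepsilon\to0$. For fixed $\varepsilon>0$ the function
\[\Psi_\varepsilon(g):=\prod_k\|\Delta_{k,\varepsilon}^{-1}(\wedge^kg)\Delta_{k,\varepsilon}\|^{\theta_k}\]
is submultiplicative and lies within a constant factor of $\varphi^s(g)$. Fekete's lemma therefore gives $e^{nP(s)}\leq\sum_{\iii\in\I^n}\Psi_\varepsilon(A_\iii)$ for every $n$. Let $\varepsilon\to0$, and then use \eqref{eq:complete} together with $\Psi(A_\iii)\leq\Psi(A_{\iii\uuu})\Psi(A_\uuu^{-1})$. We obtain
\begin{equation}\label{eq:pressure}
e^{nP(s)}\leq\sum_{\iii\in\I^n}\Psi(A_\iii)\leq\sum_{\uuu\in\UU}\Psi(A_\uuu^{-1})\sum_{\jjj\in\W_{n+|\uuu|}}\Psi(A_\jjj).
\end{equation}

An irreducible representation of $G$ is spanned by the $G$-translates of any $G_c$-irreducible subspace. These translates are $G_c$-irreducible because $G_c$ is normal, so the representation is the direct sum of some of them. (This is Clifford's argument.) We may thus decompose each $\tau_k|_{G_c}$ into irreducible summands, to which we give the induced Euclidean norms. There are finitely many ways to select one summand $\rho_k$ for each $k$, and every selection satisfies \eqref{it:b-norm} and \eqref{it:b-irr}. By equivalence of norms, $\Psi(A_\jjj)$ is bounded, uniformly in $\jjj\in\W$, by a constant times the largest of the corresponding values $\psi(\jjj)$. By \eqref{eq:pressure}, at least one selection satisfies \eqref{it:b-growth}.
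\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Choose $s>0$ with
\[\dimaff(T_i)_{i\in\I}-\delta<s<\dimaff(T_i)_{i\in\I},\]
so that $P(s)>0$. Let $\rho_1,\ldots,\rho_d$ and $\psi$ be given by Proposition \ref{pr:blocks}. Then \eqref{eq:growth} holds.

Suppose that the strong open set condition holds with the bounded open set $U$, and take a point of $Z\cap U$. For a suitable sequence $i_1,i_2,\ldots$ this point lies in every set $T_{i_1\cdots i_n}Z$, and by contraction the sets $T_{i_1\cdots i_n}\overline U$ converge to it. We may therefore choose a word $\iii_0$ with $T_{\iii_0}\overline U\subset U$. If the condition fails, let $\iii_0$ be any word.

Let $\J$ be given by Theorem \ref{th:core}. We check the four conclusions listed in Theorem \ref{th:ms}.

\eqref{it:dim}. For all $\jjj\in\J^\ell$ we have $\varphi^s(A_\jjj)\geq\psi(\jjj)\geq(\#\J)^{-\ell}$. Hence the function \eqref{eq:lyap}, formed for $(T_\jjj)_{\jjj\in\J}$ with uniform weights, is non-negative at $s$. The Lyapunov dimension is therefore at least $s$.

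\eqref{it:zar}. This is Theorem \ref{th:core}\eqref{it:c-zar}.

\eqref{it:dom}. Let $(A_i)_{i\in\I}$ be $k$-proximal and $k$-strongly irreducible, with $1\leq k<d$. The group $G_c$ preserves no finite union $X$ of nonzero proper subspaces of $\wedge^k\R^d$, since otherwise $G$ would preserve the union of the finitely many $G$-translates of $X$. Preserving such an $X$ is a Zariski-closed condition, so by \eqref{it:zar} the tuple $(A_\jjj)_{\jjj\in\J}$ is $k$-strongly irreducible. It also follows that $\rho_k=\wedge^k$, by Proposition \ref{pr:blocks}\eqref{it:b-irr}. Some $\wedge^kA_\iii$ is proximal, and after replacing $\iii$ by a power we have $\iii\in\W$. By Theorem \ref{th:core}\eqref{it:c-dom} the tuple $(\wedge^kA_\jjj)_{\jjj\in\J}$ is $1$-dominated. Since $\sigma_2(\wedge^kA)/\sigma_1(\wedge^kA)=\sigma_{k+1}(A)/\sigma_k(A)$, this says that $(A_\jjj)_{\jjj\in\J}$ is $k$-dominated.

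\eqref{it:sep}. The words of $\J$ have the form $\kkk\iii_0$, where the words $\kkk$ are distinct and of equal length. The corresponding sets $T_\kkk U$ are therefore disjoint subsets of $U$, and $T_{\kkk\iii_0}\overline U\subseteq T_\kkk U$. So the compact set $\overline U$ witnesses the strong separation condition for $(T_\jjj)_{\jjj\in\J}$. \qed

\end{document}
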